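\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\title{Degrees of polynomial realizations of pseudoline arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\maketitle

\begin{abstract}
  Goodman and Pollack showed in 1985 that every simple arrangement of $n$ pseudolines can be drawn with graphs of
  polynomials of degree $O(n^2)$, and that degree $\Omega(\sqrt n)$ is sometimes necessary.
  We prove that the correct exponent is $2$: some arrangements require degree $n^2e^{-O(\sqrt{\log n})}$.
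\end{abstract}

\paragraph{Pseudolines.}
An \emph{arrangement of pseudolines} is a finite family of non-contractible simple closed curves in the real projective plane,
any two of which meet exactly once. It is \emph{simple} if no three of the curves have a common point.
Two arrangements are \emph{isomorphic} if a homeomorphism of the projective plane carries one to the other.
It has been known since the work of Levi~\cite{levi} and Ringel~\cite{ringel} that an arrangement, even a simple one,
need not be isomorphic to an arrangement of straight lines.

Goodman and Pollack~\cite{gp} measured the failure of straightness by allowing polynomials of higher degree.
Suppose that the graphs of $n$ real polynomials pairwise meet exactly once, and cross there.
Enclose the crossings in a large rectangle that the graphs traverse from left to right, and glue its opposite sides
antipodally, matching the two ends of each graph. The result is an arrangement of pseudolines.
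An arrangement is \emph{$d$-stretchable} if it is isomorphic to one obtained in this way from polynomials of degree at most~$d$.
Let $d_n$ be the least $d$ such that every simple arrangement of $n$ pseudolines is $d$-stretchable. Goodman and Pollack proved that
\begin{equation}\label{eq:gp}
  c\sqrt n\leq d_n\leq Cn^2
\end{equation}
for some positive constants $c,C$; see also the survey~\cite{handbook}. We know of no published improvement of either bound.

There are reasons to guess that $d_n$ is about linear. An arrangement is described by $O(n^2)$ bits, and $n$ polynomials of
linear degree have that many coefficients. Also, Eppstein, van Garderen, Speckmann and Ueckerdt~\cite{convexarc} showed that every
arrangement can be drawn with convex polygonal chains having $O(n)$ bends each.

\paragraph{Diagrams.}
Consider a finite set, whose elements we call \emph{wires}. By an \emph{order} we mean a linear order on the wires, read from
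bottom to top. A \emph{chain} is a finite sequence of orders in which every two wires change their relative position at most once.
A \emph{diagram} is a chain in which each order arises from the previous one by a swap of two adjacent wires, which are then said to \emph{cross}.
Diagrams in which every two wires cross are the wiring diagrams of simple arrangements~\cite{goodman}.

Continuous functions $f_i$, one for each wire, \emph{realize} a diagram $G$ on a compact interval $I$ if the following holds.
At the left end of $I$ their values are in the initial order of $G$. As $x$ runs through $I$, the graph of $f_i$ meets the graphs
of exactly those wires that $i$ crosses in $G$. It meets them once each, one at a time, and in the same sequence as in~$G$. Each meeting is
a proper crossing over an interior point of~$I$. We refer to $x$ as \emph{time}. Note that only the sequence of
crossings along each individual wire is prescribed.

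\paragraph{Our results.}
We show that the upper bound in \eqref{eq:gp} has the right exponent.

\begin{theorem}\label{thm:main}
  There is a constant $C$ such that, for all sufficiently large $n$,
  \[
    d_n\geq n^2e^{-C\sqrt{\log n}}.
  \]
  Consequently, $d_n=n^{2-o(1)}$.
\end{theorem}
An isomorphism of Euclidean arrangements gives an isomorphism of their projective closures, so the lower bound
holds for the Euclidean version of the problem too. Whether the factor $e^{-C\sqrt{\log n}}$ can be replaced by a constant remains open.\smallskip

The obstruction does not come from the behavior of polynomials at infinity. It persists if the graphs
are allowed to intersect arbitrarily outside of some interval.

\begin{theorem}\label{thm:interval}
  There is a constant $C$ such that, for all sufficiently large $n$, some diagram with at most $n$ wires cannot
  be realized on any interval by polynomials of degree less than $n^2e^{-C\sqrt{\log n}}$.
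\end{theorem}

Clearing the denominator, we get the same bound for rational functions that share a denominator.
In contrast, an easy construction shows that separate denominators bring the degree down to linear.

\begin{theorem}\label{thm:rational}
  Every diagram with $n$ wires can be realized on some interval by rational functions of degree at most $n-1$.
\end{theorem}

\section*{Proof of Theorem~\ref{thm:interval}}
We bound the degree from below by counting zeros, in a generalized sense, of the diameter of a set of wires.
Let $f_i$ be distinct real polynomials of degree at most $d$. For a set $S$ of at least two wires put
\[
  u_S(z)\eqdef \max_{i,j\in S}\log\abs{f_i(z)-f_j(z)},\qquad z\in\CC.
\]
This function is subharmonic. Let $\nu_S\eqdef\frac{1}{2\pi}\Delta u_S$ be its Riesz measure. For example, $\nu_{\{i,j\}}$ counts
the complex zeros of $f_i-f_j$. Since $u_S(z)\leq d\log\abs z+O(1)$ as $z\to\infty$, Jensen's formula gives
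\begin{equation}\label{eq:mass}
  \nu_S(\CC)\leq d.
\end{equation}
If $S\subseteq T$, then $u_S\leq u_T$ everywhere. Equality holds at a real $x$ if the lowest and the highest wires of $T$ at time $x$
belong to~$S$. We shall see that such an equality forces $\nu_T$ to inherit a part of the nearby mass of $\nu_S$.
The plan is to make one set $T$ inherit mass from many sets $S$, in disjoint regions of the complex plane, and to iterate.

\paragraph{Heavy diagrams.}
By an \emph{annulus} we mean a set $A=\{z\in\CC: r\leq\abs{z-o}\leq R\}$ with a real center $o$ and with $0<r<R$.
For $\lambda>1$ we write $\lambda A\eqdef\{z: r/\lambda\leq\abs{z-o}\leq\lambda R\}$.

The \emph{restriction} of a diagram to a set of wires is obtained by deleting the other wires, and then the repeated orders.
A diagram $G$ is \emph{framed} if its wires are partitioned into sets $U,V,D$, with $U$ and $D$ non-empty, so that
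$U<V<D$ in the initial order and $D<V<U$ in the final order. We call $U\cup D$ the \emph{frame}. The restriction
of $G$ to $V$ is the \emph{interior}, denoted by~$G^\circ$.

A framed diagram is \emph{$N$-heavy} if, for every realization by polynomials on an interval $I$ and for every annulus $A\supseteq I$,
there is a set $S$ of wires that meets both $U$ and $D$ and satisfies
\[
  \nu_S(\tfrac32A)\geq N.
\]
By \eqref{eq:mass}, such a diagram cannot be realized by polynomials of degree less than~$N$.

We need two more terms. A set of wires of a diagram is a \emph{layer} if it can be split into \emph{rising} and \emph{falling} wires
as follows: in every crossing of the diagram that involves exactly one rising wire, this wire goes up, and in every crossing that involves
exactly one falling wire, this wire goes down. A diagram $M=(\rho_0,\dotsc,\rho_m)$ on a set $W$ \emph{contains $K$ successive copies}
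of $G^\circ$ if there are indices $s_1\leq t_1\leq s_2\leq\dotsb\leq s_K\leq t_K$ and sets $V_1,\dotsc,V_K\subseteq W$ such that the restriction of
$M_k\eqdef(\rho_{s_k},\dotsc,\rho_{t_k})$ to $V_k$ is a copy of $G^\circ$. The sets $V_k$ are allowed to overlap.

\begin{prop}\label{prop:amplify}
  There are constants $\gamma>0$ and $K_0$ with the following property. Let $G$ be an $N$-heavy framed diagram whose frame has $F$ wires.
  Let $M$ be a diagram on a set $W$ that contains $K\geq K_0$ successive copies of $G^\circ$.
  Then there is a $\gamma KN$-heavy framed diagram $G'$ such that
  \begin{enumerate}
  \item[(a)] the frame of $G'$ has $8K+4$ wires,
  \item[(b)] the interior of $G'$ consists of two copies of $W$ and of a layer of $2KF$ wires,
  \item[(c)] each copy of $W$ has the same initial and final orders as in $M$, occupies consecutive positions in the initial order of $G'$,
    and has no crossings with the other copy.
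  \end{enumerate}
\end{prop}

We prove four lemmas, then the proposition, and finally deduce the theorem from it.

\paragraph{Adding wires.}
Every chain can be \emph{refined} to a diagram, by deleting repetitions and joining consecutive orders by shortest sequences of adjacent swaps.
So, to construct a diagram it suffices to describe a chain.
The first lemma is a form of Levi's enlargement lemma~\cite{levi}; see also~\cite{kyncl_soukup}.

\begin{lemma}\label{lem:insert}
  Let $\rho,\rho'$ be orders on $W$, and let $G$ be a diagram on $V\subseteq W$ that goes from $\rho|_V$ to $\rho'|_V$.
  Then $G$ is the restriction of a diagram that goes from $\rho$ to $\rho'$.
\end{lemma}
\begin{proof}
  It suffices to treat the case $W=V\cup\{w\}$. Write $G=(\sigma_0,\dotsc,\sigma_m)$. Let $L_0$ and $L'$ be the sets of wires below $w$ in $\rho$ and in $\rho'$.
  For $t=1,\dotsc,m$, let $L_t$ be the shortest initial segment of $\sigma_t$ that contains $L_{t-1}\cap L'$.
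  The wires of $L_{t-1}\cap L'$ are below the wires outside $L_{t-1}\cup L'$ both in $\sigma_{t-1}$ and in $\sigma_m$, and hence also in~$\sigma_t$. Therefore
  \[
    L_{t-1}\cap L'\subseteq L_t\subseteq L_{t-1}\cup L'.
  \]
  Insert $w$ into each $\sigma_t$ directly above $L_t$, and append $\rho'$ at the end. By the inclusions above, a wire that is on its final side of $w$
  stays there. So we have a chain, and we refine it.
\end{proof}

A realization of a diagram gives realizations of all its restrictions. Furthermore, if a realization of $(\rho_0,\dotsc,\rho_m)$
is in the orders $\rho_s$ and $\rho_t$ at times $x<x'$, then it realizes $(\rho_s,\dotsc,\rho_t)$ on $[x,x']$.
In general a realization need not pass through a given intermediate order, but two extra wires can force it to.

\begin{lemma}\label{lem:clock}
  Let $\pi_1,\dotsc,\pi_p$ be orders, not necessarily distinct, that occur in a diagram in this sequence.
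  One can add $p$ wires that start at the bottom and end at the top, and $p$ wires that start at the top and end at the bottom, so that the following holds.
  In every realization of the new diagram there are times $x_1<\dotsb<x_p$ such that at time $x_k$ the old wires are in the order~$\pi_k$.
\end{lemma}
\begin{proof}
  Suppose $p=1$. Put a new wire $\alpha$ at the very bottom, and a new wire $\beta$ at the very top. When the diagram reaches $\pi_1$, pause it.
  Let $\alpha$ climb across all the old wires and then across $\beta$, let $\beta$ descend across all the old wires, and resume.
  In a realization, let $x_1$ be the time at which $\alpha$ crosses $\beta$. Every old wire meets $\alpha$ before $x_1$ and meets $\beta$ after $x_1$.
  So its crossings that precede the pause happen before $x_1$, and those that follow the pause happen after~$x_1$.

  For larger $p$ we repeat this, pausing each time after the two previously added wires have finished moving.
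  These two wires have already crossed at time $x_{k+1}$, and so $x_k<x_{k+1}$.
\end{proof}

\paragraph{Annuli.}
We have no control over the lengths of time intervals in a realization. For example, they may shrink geometrically, and then the natural disjoint neighborhoods
of the intervals are annuli rather than discs. We use a theorem of Grigor'yan, Netrusov and Yau \cite[Corollary~3.2]{gny}, which develops
an idea of Korevaar~\cite{korevaar}. For the real line it says the following.
\begin{quote}
  There is a constant $c_0>0$ such that, for every finite non-atomic Borel measure $\mu$ on $\R$ and every positive integer $q$, there are
  sets $Y_i=\{x\in\R: r_i\leq\abs{x-o_i}<R_i\}$, where $i\in[q]$ and $0\leq r_i<R_i$, such that $\mu(Y_i)\geq c_0\mu(\R)/q$ and
  the sets $2Y_i\eqdef\{x\in\R: r_i/2\leq\abs{x-o_i}<2R_i\}$ are pairwise disjoint.
\end{quote}

\begin{lemma}\label{lem:annuli}
  There are constants $c_1>0$ and $K_1$ such that the following holds. Let $I_1,\dotsc,I_K$, where $K\geq K_1$, be disjoint compact real intervals
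  of positive length that lie in an annulus $A$. Then there are a set $E\subseteq[K]$ with $\abs E\geq c_1K$ and annuli $A_k$, for $k\in E$, such that
  \begin{enumerate}
  \item[(A1)] $I_k$ is one of the two components of $A_k\cap\R$,
  \item[(A2)] the interiors $\Omega_k$ of the annuli $2A_k$ are pairwise disjoint,
  \item[(A3)] $\Omega_k\subseteq\frac32A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\mu$ be the sum of the uniform probability measures on the intervals, and apply the quoted theorem with $q=\lfloor c_0K/6\rfloor$.
  Then $\mu(Y_i)\geq 6$. The part of $Y_i$ that lies strictly on a suitable side of $o_i$ is an interval of measure at least $3$, and so it contains some $I_k$.
  Let $A_k$ be the annulus with center $o_i$ that satisfies (A1). We obtain $q$ annuli, and the sets $\Omega_k\cap\R\subseteq 2Y_i$ are pairwise disjoint.

  Suppose that $\Omega_j$ and $\Omega_k$ have a common point, necessarily non-real. The two circles through this point that are concentric with $A_j$
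  and with $A_k$ meet $\R$ in interlacing pairs of points. Hence a component of $\Omega_k\cap\R$ lies in the hole of $\Omega_j$, and vice versa.
  However, the diameter of the hole of $\Omega_j$ equals the inner radius of $A_j$, whereas the components of $\Omega_k\cap\R$ are longer than the inner radius of $A_k$.
  So each of the two inner radii exceeds the other. This contradiction proves~(A2).

  Let $o,r,R$ be the center and the radii of $A$. Suppose that $\Omega_k$ violates (A3). It is connected and meets $A$. So, for some $t\in\{r,R\}$,
  it contains a point $z$ with $\abs{z-o}=t$ and has diameter at least $t/3$. The ratio of the radii of $\Omega_k$ exceeds $4$, and so their difference is at least $t/8$.
  Thus $\Omega_k$ contains an open disc of radius $t/16$ whose closure contains $z$. This disc is within distance $2t$ of~$o$.
  Comparing areas and using (A2), we see that at most $2\cdot32^2$ annuli violate (A3). We discard them.
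\end{proof}

The concentric circle of radius $\sqrt{rR}$ cuts an annulus with radii $r,R$ into two annuli, which we call its \emph{halves}.
The next lemma transfers mass from $\nu_S$ to $\nu_T$. It is important that its constant does not depend on $R/r$.

\begin{lemma}\label{lem:transfer}
  There is a constant $c_2>0$ such that the following holds. Let $B$ be a half of an annulus $A$, let $\Omega$ be the interior of $2A$,
  and let $J$ be a component of $(\Omega\setminus A)\cap\R$ that has an endpoint in $B$. If $S\subseteq T$ and $u_S=u_T>-\infty$ on $J$, then
  \[
    \nu_T(\Omega)\geq c_2\,\nu_S(\tfrac32B).
  \]
\end{lemma}
\begin{proof}
  Let $g\geq0$ be the Green function of $\Omega$, and let $\omega_x$ be the harmonic measure of $\Omega$ seen from~$x$.
  The Poisson--Jensen formula \cite[Theorem~4.5.1]{ransford} says that
  \[
    u_S(x)=\int_{\partial\Omega}u_S\,d\omega_x-\int_\Omega g(x,z)\,d\nu_S(z)\qquad\text{for }x\in\Omega,
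  \]
  and likewise for $T$. Since $u_S\leq u_T$ on $\partial\Omega$, we get
  \begin{equation}\label{eq:green}
    \int_\Omega g(x,z)\,d\nu_S(z)\leq\int_\Omega g(x,z)\,d\nu_T(z)\qquad\text{for }x\in J.
  \end{equation}
  It suffices to find a probability measure on $J$ such that the average of $g(x,z)$ over $x$ is bounded above by an absolute constant for $z\in\Omega$,
  and is bounded below by a positive absolute constant for $z\in\frac32B$. Indeed, the lemma then follows by averaging~\eqref{eq:green}.

  This task is conformally invariant. Applying a translation, a scaling, and if necessary the maps $z\mapsto 1/z$ and $z\mapsto-z$, we may assume that
  \[
    A=\{r\leq\abs z\leq1\},\qquad B=\{\sqrt r\leq\abs z\leq1\},\qquad J=(1,2).
  \]
  We use the uniform measure on $J'\eqdef[1.7,1.8]$. The Green function increases with the domain. Comparing $\Omega$ with the disc $\{\abs z<2\}$ gives
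  $g(x,z)\leq\log(4/\abs{z-x})$, and the average of this over $x\in J'$ is bounded uniformly in~$z$.

  Comparing $\Omega$ with the fixed domain $\{1/2<\abs z<2\}$ gives an absolute constant $c>0$ such that $g(x,z)\geq c$ whenever $x\in J'$ and $1\leq\abs z\leq 3/2$.
  On $\{r/2<\abs z<1\}$ the function $g(x,\cdot)$ is harmonic and non-negative, and it is at least $c$ on the unit circle. By the minimum principle,
  for $\frac23\sqrt r\leq\abs z\leq1$ we have
  \[
    g(x,z)\geq c\,\frac{\log(2\abs z/r)}{\log(2/r)}\geq c\,\frac{\log\frac43+\frac12\log\frac1r}{\log2+\log\frac1r}\geq\frac{2c}{5}.\qedhere
  \]
\end{proof}

\paragraph{Building $G'$.}
We turn to Proposition~\ref{prop:amplify}. The diagram $G'$ has two parts, each of which runs $K$ copies of $G$ one after another.
In the first part the frame of a copy is outermost just before this copy runs. In the second part it is outermost just after.
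Which of the two parts is useful will depend on the realization.

We begin with the first part, $H^-$. Let $M_k$ and $V_k$ be as in the definition of successive copies. The wires of $H^-$ are those of $W$,
new copies $U_1,\dotsc,U_K$ of $U$, new copies $D_1,\dotsc,D_K$ of $D$, and two more wires $a,b$. The initial order is
\[
  a<U_1<\dotsb<U_K<W<D_K<\dotsb<D_1<b,
\]
where $W$ is in the initial order of $M$, and each $U_k$ and $D_k$ is in the initial order of $G$. For $k=1,\dotsc,K+1$, we say that an order is in \emph{stage $k$} if
\begin{equation}\label{eq:stage}
\begin{split}
  U_k<\dotsb<U_K<b<D_1<\dotsb<D_{k-1}&<W\\
  &<U_{k-1}<\dotsb<U_1<a<D_K<\dotsb<D_k.
\end{split}
\end{equation}
First exchange $a$ and $b$, which brings us to stage $1$. Then, for $k=1,\dotsc,K$, do the following.
\begin{enumerate}
\item[(S1)] Let the wires of $W$ follow $M$ up to the beginning of $M_k$.
\item[(S2)] Move $U_k$ up until it is directly below $W$, and move $D_k$ down until it is directly above~$W$.
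\item[(S3)] Turn the consecutive wires $U_k<W<D_k$ into $D_k<W<U_k$, so that $W$ goes from the first order of $M_k$ to the last one, and so that
  the restriction to $U_k\cup V_k\cup D_k$ is a copy of~$G$. This is possible by Lemma~\ref{lem:insert}.
\end{enumerate}
Finally, let $W$ follow the rest of $M$. Steps (S2) and (S3) make up the \emph{$k$th period}. It leads from stage $k$ to stage $k+1$.

No two wires cross twice. For two wires of $W$ this holds because $M$ is a chain. A wire of $U_k\cup D_k$ can cross another wire of $U_k\cup D_k\cup W$ only in step (S3) of the $k$th period.
For $j<k$, the set $U_j$ crosses $U_k$, and $D_j$ crosses $D_k$, only in the $j$th period, whereas $U_j$ crosses $D_k$, and $D_j$ crosses $U_k$, only in the $k$th period.
The wire $a$ only goes up, and $b$ only goes down. At the end $a$ is the highest wire and $b$ is the lowest.

To get the second part, $H^+$, reverse time in $G$ and in $M$, which exchanges the roles of $U$ and $D$. Apply the same construction on a disjoint set of wires,
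and reverse time in the result. Number the periods of $H^+$ in the order of increasing time. In each of them a copy of $G$ is run.
Write $a^\pm$ and $b^\pm$ for the initially lowest and highest wires of $H^\pm$, and $Z^\pm$ for the set of its remaining wires.

Place $H^-$ below $H^+$, and interleave their moves so that the periods take place one at a time, in the sequence $1^-,1^+,2^-,2^+,\dotsc,K^-,K^+$.
Prepend the first and append the second of the orders
\[
  a^-<a^+<Z^-<Z^+<b^-<b^+,\qquad\qquad b^-<b^+<Z^-<Z^+<a^-<a^+.
\]
The former adds crossings of $a^+$ with $Z^-\cup\{b^-\}$ and of $b^-$ with $Z^+$. The latter adds crossings of $a^-$ with $Z^+\cup\{b^+\}$ and of $b^+$ with $Z^-$.
So we still have a chain. Refine it, and apply Lemma~\ref{lem:clock} to the $4K$ orders at which the periods begin and end. The result is~$G'$.

The frame of $G'$ consists of $a^\pm$, $b^\pm$ and the $8K$ wires from Lemma~\ref{lem:clock}. The interior has the wire set $Z^-\cup Z^+$.
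In it, the copies of $U$ and $D$ form a layer, with the copies of $U$ rising and the copies of $D$ falling. Indeed, $Z^-$ does not cross $Z^+$;
in $H^-$ initially $U_j<W<D_k$ for all $j,k$; and in $H^+$ the reverse inequalities hold at the end. Properties (a)--(c) are now immediate from the construction.

\paragraph{Why $G'$ is heavy.}
Consider a realization of $G'$ by polynomials on an interval that lies in an annulus $A$. By Lemma~\ref{lem:clock}, there are disjoint time intervals
\[
  P_1^-<P_1^+<P_2^-<\dotsb<P_K^-<P_K^+
\]
at whose endpoints the wires of $H^-$ and $H^+$ are ordered as at the beginning and at the end of the corresponding period.
In particular, a copy of $G$ is realized on each $P_k^\pm$.

Let $I_k$ be the convex hull of $P_k^-\cup P_k^+$, and let $E$, $A_k$, $\Omega_k$ be given by Lemma~\ref{lem:annuli}.
By (A1), the two halves of $A_k$ cut $I_k$ into a left piece and a right piece. Since $P_k^-<P_k^+$, either $P_k^-$ lies in the left piece
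or $P_k^+$ lies in the right piece. The same alternative holds for all $k$ in some set $E'\subseteq E$ of size at least $c_1K/2$.

Suppose that it is the first alternative. We then use only the wires of $H^-$. For $k\in E'$, let $B_k$ be the half of $A_k$ that contains the left piece of $I_k$.
As $G$ is $N$-heavy and $P_k^-\subseteq B_k$, there is a set $S_k\subseteq U_k\cup V_k\cup D_k$ that meets both $U_k$ and $D_k$ and satisfies
$\nu_{S_k}(\frac32B_k)\geq N$. Put
\[
  T\eqdef\{a^-,b^-\}\cup\bigcup_{k\in E'}S_k.
\]
This set meets both parts of the frame of $G'$.

Let $j<k$ be consecutive elements of $E'$. Let $J_k$ be the component of $(\Omega_k\setminus A_k)\cap\R$ that is adjacent to the left end of $I_k$.
By (A2), it is disjoint from $I_j$, and so it lies between $P_j^-$ and $P_k^-$.
At the end of $P_j^-$ the wires are in stage $j+1$, and at the beginning of $P_k^-$ they are in stage $k$. By \eqref{eq:stage}, in both of these stages
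\[
  U_k\quad<\quad\{a^-,b^-\}\cup W\cup\bigcup_{i\leq j\text{ or }i>k}(U_i\cup D_i)\quad<\quad D_k.
\]
No two wires cross twice, and so these inequalities hold throughout $J_k$. The middle set contains $T\setminus S_k$, and $S_k$ meets both $U_k$ and $D_k$.
Hence, throughout $J_k$, the lowest and the highest wires of $T$ belong to $S_k$, and so $u_{S_k}=u_T>-\infty$ there.
Lemma~\ref{lem:transfer} gives $\nu_T(\Omega_k)\geq c_2N$. This applies to every $k\in E'$ except the smallest one. By (A2) and (A3),
\[
  \nu_T(\tfrac32A)\geq(c_1K/2-1)c_2N\geq\gamma KN,
\]
where $\gamma\eqdef c_1c_2/4$, provided that $K\geq K_0\eqdef\max(K_1,4/c_1)$.

For the second alternative the argument is the same with time reversed. It uses the wires of $H^+$, the halves containing the right pieces, and the segments adjacent to the right ends
of the intervals~$I_k$. This completes the proof of Proposition~\ref{prop:amplify}.\qed

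\paragraph{Main proof.}
We first iterate the proposition using disjoint copies. This gives a diagram that is almost as heavy as it is large, but in which few pairs of wires cross.
We then run many copies of it on a common set of wires, and apply the proposition once more.
Recursive constructions that reuse the same curves many times were applied earlier to long monotone paths in arrangements by Matou\v{s}ek~\cite{matousek}
and by Balogh, Regev, Smyth, Steiger and Szegedy~\cite{brsss}.

Let $\ell$ be a large integer, and put
\[
  K\eqdef2^\ell,\qquad Q\eqdef24K^2,\qquad\Lambda\eqdef4K+1,\qquad X\eqdef\Lambda^\ell.
\]
Let $G_0$ be the framed diagram that consists of two crossing wires and has empty interior. It is $1$-heavy, because a crossing is a zero of the difference of the two polynomials.
Given $G_{j-1}$, stack $K$ disjoint copies of $G_{j-1}^\circ$ on top of each other and run them one after another. Apply Proposition~\ref{prop:amplify} with this diagram as $M$,
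and call the result $G_j$. Thus $G_\ell$ is $(\gamma K)^\ell$-heavy.

The diagram $G_j^\circ$ consists of a layer of at most $2K(8K+4)\leq Q$ wires, which we call the \emph{$j$th layer}, and of $2K$ \emph{blocks}.
Each block is a copy of the wire set of $G_{j-1}^\circ$, with the same initial order and the same pairs of crossing wires.
Initially each block occupies consecutive positions, and wires from different blocks do not cross.

We assign to each wire $i$ of $G_j^\circ$ a real \emph{height} $y_i\in(0,\Lambda^j)$ and a \emph{slope} $s_i$ with $\abs{s_i}\leq2Q\Lambda^j$.
The heights will strictly increase along the initial order, and we will have
\begin{equation}\label{eq:slopes}
  y_i+s_i>y_{i'}+s_{i'}\qquad\text{whenever $i$ crosses $i'$ from below.}
\end{equation}
We proceed by induction on $j$. In the $m$th block from the bottom, copy the assignment for $G_{j-1}^\circ$, and increase the heights by $(2m-1)\Lambda^{j-1}$.
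This leaves gaps below, between and above the blocks. Choose the heights of the wires of the $j$th layer in these gaps, according to the initial order.
The slopes of these wires are distinct multiples of $\Lambda^j$, taken from $(Q\Lambda^j,2Q\Lambda^j]$ for the rising wires and from $[-2Q\Lambda^j,-Q\Lambda^j)$ for the falling wires.
Within each of the two classes, let the slopes increase along the final order.
The slopes in the blocks are at most $2Q\Lambda^{j-1}\leq Q\Lambda^j$ in absolute value. So, if $i$ crosses $i'$ from below and at least one of them is in the $j$th layer,
then $s_i-s_{i'}\geq\Lambda^j>y_{i'}-y_i$. Any other two crossing wires lie in the same block. This proves~\eqref{eq:slopes}.

Let $W$ be the set of distinct straight lines among
\[
  L_{i,k}(x)\eqdef y_i+s_i(x-k),\qquad\text{where $i$ is a wire of $G_\ell^\circ$ and $k=0,1,\dotsc,X-1$.}
\]
Many of these lines coincide. Fix a wire of the $j$th layer, and let $i$ range over its copies in $G_\ell^\circ$.
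These copies have the same slope, which is a multiple of $\Lambda^j$, and their heights differ by multiples of $\Lambda^j$.
So the intercepts $y_i-s_ik$ differ by multiples of $\Lambda^j$, and by less than $\Lambda^\ell+2Q\Lambda^jX$.
Hence they take at most $\Lambda^{\ell-j}+2QX\leq3QX$ values. There are $\ell$ layers with at most $Q$ wires each, and therefore
\[
  \abs W\leq3\ell Q^2X.
\]

Take a small generic $\veps>0$. For $k=0,\dotsc,X$, let $\rho_k$ be the vertical order of the lines of $W$ at $x=k+\veps$.
Two lines cross at most once, and so these orders form a chain. Fix $k<X$, and identify each wire $i$ of $G_\ell^\circ$ with the line $L_{i,k}$.
These lines are distinct, and in $\rho_k$ they are in the initial order of $G_\ell^\circ$. By \eqref{eq:slopes}, every pair that crosses in $G_\ell^\circ$ is reversed in $\rho_{k+1}$.
Hence $G_\ell^\circ$ can be continued to a diagram that ends in the restriction of $\rho_{k+1}$. By Lemma~\ref{lem:insert}, this diagram extends
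to a diagram on $W$ that goes from $\rho_k$ to $\rho_{k+1}$. Concatenating these extensions, we obtain a diagram on $W$ that contains $X$ successive copies of~$G_\ell^\circ$.

Apply Proposition~\ref{prop:amplify} to it, with $X$ in place of $K$. The number of wires in the resulting diagram is
\[
  2\abs W+2X(8K+4)+8X+4\leq n_\ell\eqdef7\ell Q^2X,
\]
and the diagram is $N_\ell$-heavy for $N_\ell\eqdef\gamma X(\gamma K)^\ell$. By our choice of parameters,
\[
  \log_2n_\ell=\ell^2+O(\ell)\qquad\text{and}\qquad\log_2N_\ell=2\ell^2+O(\ell).
\]
Given a large $n$, take the largest $\ell$ with $n_\ell\leq n$. Then $\log_2n=\ell^2+O(\ell)$, and so $N_\ell\geq n^2e^{-O(\sqrt{\log n})}$.
In view of \eqref{eq:mass}, this proves Theorem~\ref{thm:interval}.\qed

\section*{Proof of Theorem~\ref{thm:main}}
An isomorphism of arrangements need not respect the vertical direction or the line at infinity.
To deal with this, we use seven copies of one diagram, placed so that at least one of them must be realized as intended.

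Let $G$ be a diagram with $m$ wires that has no realization by polynomials of degree less than~$N$.
Continue it until every two wires have crossed, and apply Lemma~\ref{lem:clock} to the final order of $G$.
We obtain a diagram $\widehat G$ with $m+2$ pairwise crossing wires. Every realization of $\widehat G$ contains a realization of $G$ on a subinterval.

Four lines in general position divide the projective plane into seven faces. Choose seven further generic lines, one through each face.
Surround these seven lines by closed M\"obius bands, so thin that no three of the bands have a common point.
In each band choose a short piece, a \emph{box}, that lies inside the corresponding face and avoids the other bands.
Draw $\widehat G$ in the box, and close up its wires by running them in parallel along the rest of the band.
Together with the original four lines, the seven copies of $\widehat G$ form a simple arrangement of $7m+18$ pseudolines.

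Suppose that this arrangement is $d$-stretchable. Use the isomorphism to identify it with an arrangement of polynomial graphs in a glued rectangle.
The boundary of the rectangle becomes a closed curve $L_\infty$ that crosses each pseudoline once. The four lines cut $L_\infty$ into four arcs,
and so $L_\infty$ misses at least three of the seven boxes. Let $p\in L_\infty$ be the point obtained from the midpoints of the top and the bottom sides of the rectangle.
It lies in at most two bands. Hence there is a copy of $\widehat G$ whose box avoids $L_\infty$ and whose band avoids $p$. Delete all pseudolines outside this copy.

The box is a topological disc in the interior of the rectangle. From it the $2(m+2)$ ends of the wires run to the vertical sides of the rectangle without crossing.
They cut the rest of the rectangle into $2(m+2)$ sectors. The two sectors that contain the top and the bottom sides of the rectangle belong to the face containing $p$.
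Since $p$ is outside the band, this face meets the boundary of the box only in the arc above all the wires and in the arc below all the wires.
So the two sectors are attached to these two arcs. It follows that all the left ends of the wires run to the same vertical side of the rectangle,
and arrive there either in their initial order or in its reverse.

After replacing $x$ by $-x$ if necessary, and then negating all the polynomials if necessary, we obtain a realization of $\widehat G$. Therefore $d\geq N$.

Given a large $n$, take $G$ from Theorem~\ref{thm:interval}, applied with $\lfloor(n-18)/7\rfloor$ in place of $n$.
Extend the arrangement above arbitrarily to a simple arrangement of exactly $n$ pseudolines.
Subarrangements of $d$-stretchable arrangements are $d$-stretchable, and so $d_n\geq n^2e^{-O(\sqrt{\log n})}$.
Together with the upper bound in \eqref{eq:gp}, this gives $d_n=n^{2-o(1)}$.\qed

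\section*{Proof of Theorem~\ref{thm:rational}}
We use the standard device of giving each crossing its own scale. Let the diagram be $(\rho_0,\dotsc,\rho_m)$, where we may assume that $m\geq1$.
Let $h_k(i)\in[n]$ be the position of the wire $i$ in $\rho_k$. For a large number $\tau$, put
\[
  f_i(x)\eqdef h_0(i)+\sum_{k=1}^m\bigl(h_k(i)-h_{k-1}(i)\bigr)\frac{x}{x+\tau^k}.
\]
A wire takes part in at most $n-1$ crossings, and so $f_i$ has degree at most $n-1$.
On the interval $[\tau^{k-1/2},\tau^{k+1/2}]$ substitute $x=\tau^ky$. Then
\[
  f_i(x)=\frac{h_{k-1}(i)+y\,h_k(i)}{1+y}+O(m\tau^{-1/2}),
\]
and the derivative of the error term with respect to $\log y$ obeys the same bound.
For the two wires that are swapped at the $k$th step, the main terms differ by $\pm(y-1)/(y+1)$. For any other two wires, they differ by at least $1$.
So, if $\tau$ is large enough, the graphs of the swapped wires meet exactly once over this interval, and cross there, while no other graphs meet.
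Hence the functions realize the diagram on $[\tau^{1/2},\tau^{m+1/2}]$.\qed

\begin{thebibliography}{99}

\bibitem{brsss}
J.~Balogh, O.~Regev, C.~Smyth, W.~Steiger, and M.~Szegedy.
Long monotone paths in line arrangements.
\emph{Discrete Comput. Geom.}, 32:167--176, 2004.

\bibitem{convexarc}
D.~Eppstein, M.~van Garderen, B.~Speckmann, and T.~Ueckerdt.
Convex-arc drawings of pseudolines.
arXiv:1601.06865, 2016.

\bibitem{handbook}
S.~Felsner and J.~E. Goodman.
Pseudoline arrangements.
In \emph{Handbook of Discrete and Computational Geometry}, chapter~5. CRC Press, third edition, 2017.

\bibitem{goodman}
J.~E. Goodman.
Proof of a conjecture of Burr, Gr\"unbaum, and Sloane.
\emph{Discrete Math.}, 32:27--35, 1980.

\bibitem{gp}
J.~E. Goodman and R.~Pollack.
Polynomial realization of pseudoline arrangements.
\emph{Comm. Pure Appl. Math.}, 38:725--732, 1985.

\bibitem{gny}
A.~Grigor'yan, Y.~Netrusov, and S.-T. Yau.
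Eigenvalues of elliptic operators and geometric applications.
In \emph{Surveys in Differential Geometry}, volume~IX, pages 147--217. International Press, 2004.

\bibitem{korevaar}
N.~Korevaar.
Upper bounds for eigenvalues of conformal metrics.
\emph{J. Differential Geom.}, 37:73--93, 1993.

\bibitem{kyncl_soukup}
J.~Kyn\v{c}l and J.~Soukup.
Extending simple monotone drawings.
arXiv:2312.17675, 2023.

\bibitem{levi}
F.~Levi.
Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade.
\emph{Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss.}, 78:256--267, 1926.

\bibitem{matousek}
J.~Matou\v{s}ek.
Lower bounds on the length of monotone paths in arrangements.
\emph{Discrete Comput. Geom.}, 6:129--134, 1991.

\bibitem{ransford}
T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{ringel}
G.~Ringel.
Teilungen der Ebene durch Geraden oder topologische Geraden.
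\emph{Math. Z.}, 64:79--102, 1956.

\end{thebibliography}
\end{document}
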